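\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hg}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tH}{\tilde{H}^d}
\newcommand{\tP}{\tilde{P}}
\newcommand{\gr}{\nabla_{\Hg}}
\newcommand{\lap}{\Delta_{\Hg}}
\newcommand{\tlap}{\tilde{\Delta}_{\Hg}}
\newcommand{\dv}{\operatorname{div}_{\Hg}}
\newcommand{\rad}{\operatorname{rad}}

\title{\large\textbf{Sub-Riemannian Navier--Stokes system on the Heisenberg group:\\
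A short proof of existence, stability and smoothing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tendani-Soler proved three theorems on the sub-Riemannian Navier--Stokes system on $\Hg^d$: existence of global weak solutions, global well-posedness for small data in a critical space, and smoothness of the small solutions, with a vertical radius of analyticity that grows linearly in time. We give a short proof of all three. A single contraction, depending holomorphically on two parameters, produces the small solution, its regularity in time and its vertical analyticity. Horizontal regularity is then read off from two equations for the velocity and the pressure. The only nonlinear input is one commutator estimate, which follows from the Leibniz rule and the Sobolev inequality. The proof uses neither the group Fourier transform nor the Leray projector, and compactness is needed only for weak solutions.
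\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

This article concerns the Cauchy problem for a viscous incompressible fluid that can move only along the horizontal directions of the Heisenberg group. We give a new proof of the three main theorems of Tendani-Soler \cite{TS}, on weak solutions, critical well-posedness and smoothing. We first recall the system.

\subsection{Presentation of the model}

Let $d\ge1$ and $Q:=2d+2$. Points of $\Hg^d=\R^{2d+1}$ are written $(Y,s)$, with $Y=(y,\eta)\in\R^d\times\R^d$. The left-invariant and right-invariant horizontal vector fields are, for $1\le j\le d$,
\[
P_j=\partial_{y_j}+2\eta_j\partial_s,\quad P_{j+d}=\partial_{\eta_j}-2y_j\partial_s,\qquad
\tP_j=\partial_{y_j}-2\eta_j\partial_s,\quad \tP_{j+d}=\partial_{\eta_j}+2y_j\partial_s .
\]
We set $\gr f=(P_jf)_{1\le j\le 2d}$, $\dv v=\sum_jP_jv_j$, $\lap=\sum_jP_j^2$ and $\tlap=\sum_j\tP_j^2$. The velocity $u$, with values in $\R^{2d}$, and the pressure $p$ obey
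\begin{equation}\label{NS}
\partial_tu-\lap u+u\cdot\gr u+\gr p=0,\qquad \dv u=0,\qquad u(0)=u_0 .
\end{equation}
For matrices we use the conventions $(\gr u)_{ij}=P_ju_i$, $(u\otimes v)_{ij}=u_iv_j$, $(\dv F)_i=\sum_jP_jF_{ij}$ and $F:G=\sum_{i,j}F_{ij}G_{ij}$. Thus $u\cdot\gr u=\dv(u\otimes u)$ when $\dv u=0$.

\paragraph{Earlier work.}
System \eqref{NS} was derived in \cite{TS}. Oka \cite{Oka} had studied a different system on $\Hg^d$, in which the solenoidal condition is written with right-invariant fields. Chamorro and Jarr\'in \cite{CJ} have since obtained a uniqueness result for a stationary system with a rough drift. We know of no proof of the theorems below other than that of \cite{TS}. It uses the group Fourier transform to build two families of spectral truncations, solves the truncated systems and passes to the limit by compactness. Analyticity is obtained there from a bilinear multiplier estimate for $e^{\zeta|D_s|}$, and horizontal regularity from an induction on exponentially weighted energy estimates.

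\subsection{Main results: weak solutions, well-posedness and smoothing}

Let $\cV$ be the space of fields $\varphi\in\cD(\Hg^d)^{2d}$ with $\dv\varphi=0$. We use the same symbol for a function space and for its vector- or matrix-valued versions.

\begin{defi}\label{def}
Let $u$ be weakly continuous in time with values in $L^2$ or $L^Q$, with $\gr u$ locally integrable. We call $u$ a solution of \eqref{NS} if $u(0)=u_0$ and, for all $t$ and all $\varphi\in\cV$,
\begin{equation}\label{weak}
\dv u(t)=0,\qquad \int_{\Hg^d}(u(t)-u_0)\cdot\varphi=\int_0^t\!\!\int_{\Hg^d}(u\otimes u-\gr u):\gr\varphi .
\end{equation}
\end{defi}

The test fields in \cite{TS} may depend on time. This gives the same notion: apply \eqref{weak} on each interval of a partition, with the test field frozen at an endpoint, then sum and refine the partition.

\paragraph{Weak solutions in $L^2$.}
The first result is the counterpart of Leray's theorem \cite{Leray}.

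\begin{theo}[Weak solutions]\label{thA}
For every divergence-free $u_0\in L^2$, System \eqref{NS} has a solution $u\in\mathcal{C}_w(\R_+;L^2)$ such that
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\gr u\|_{L^2}^2\le\|u_0\|_{L^2}^2\qquad\text{for all }t\ge0 .
\end{equation}
\end{theo}

\paragraph{Well-posedness in the critical space.}
Let $\tH$ be the completion of the Schwartz class $\cS$ for the norm $\|(-\tlap)^{d/2}f\|_{L^2}$. It is a subspace of $L^Q$, and its norm is invariant under the scaling $u_0\mapsto\lambda u_0(\lambda Y,\lambda^2s)$ of the system.

\begin{theo}[Global well-posedness]\label{thB}
There are constants $\varepsilon,C>0$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If $u_0\in\tH$ is divergence-free and $\|u_0\|_{\tH}\le\varepsilon$, then \eqref{NS} has a unique solution with $u\in\mathcal{C}_b(\R_+;\tH)$ and $\gr u\in L^2(\R_+;\tH)$.
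\item Let $u,v\in\mathcal{C}([0,T];\tH)$ be two solutions, of any size, with $\gr u,\gr v\in L^2(0,T;\tH)$. Then $w:=u-v$ satisfies, for all $t\in[0,T]$,
\begin{equation}\label{stab}
\|w(t)\|_{\tH}^2+\int_0^t\|\gr w\|_{\tH}^2\le\|w(0)\|_{\tH}^2\exp\Big(C\int_0^t\big(\|\gr u\|_{\tH}^2+\|\gr v\|_{\tH}^2\big)\Big).
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
In \cite{TS} the left-hand sides of \eqref{energy} and \eqref{stab} are displayed with a separate supremum in time on each term. They must be read at a common time, as above, which is what the energy arguments of \cite{TS} give. With separate suprema, \eqref{energy} would force $u=0$, and \eqref{stab} would fail for $v=0$ and small $u\neq0$. The separate versions do follow from ours with a factor $2$ on the right.
\end{rem}

\paragraph{Smoothing effects.}
Let $D_s=-i\partial_s$. The vertical radius of analyticity of $f\in\tH$ is
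\[
\rad_s(f):=\sup\{R\ge0:\ e^{R|D_s|}f\in\tH\}.
\]
The pressure is normalized by $p\in L^2(\R_+;\tH)$; see Lemma \ref{pressure}.

\begin{theo}[Regularity]\label{thC}
Let $\sigma\in(0,4d)$. There is $\varepsilon_\sigma>0$ such that, if $\|u_0\|_{\tH}\le\varepsilon_\sigma$, the solution of Theorem \ref{thB} and its pressure belong to $\mathcal{C}^\infty((0,\infty)\times\R^{2d+1})$ and satisfy \eqref{NS} pointwise for $t>0$. Moreover, for all $t>0$ and $m,n\in\N$,
\[
\partial_s^n(-\lap)^mu(t)\in\tH\qquad\text{and}\qquad\rad_s(u(t))\ge\sigma t .
\]
\end{theo}

These are Theorems 1.2.3, 1.2.4 and 1.2.5 of \cite{TS}. No result of that paper is used in our proofs. We quote only classical facts on Folland--Stein spaces (Proposition \ref{classical}) and Lions' theory of linear parabolic equations.

\subsection{Outline of the article}

Section \ref{sec:H} sets up the function spaces and proves the commutator estimate. Section \ref{sec:ideas} describes the method and its sources. Section \ref{sec:stokes} treats the linear problem. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

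\section{Heisenberg group}\label{sec:H}

\subsection{Lie group structure}

Let $J=\left(\begin{smallmatrix}0&I_d\\-I_d&0\end{smallmatrix}\right)$, an orthogonal antisymmetric matrix. The group law is
\[
(Y,s)(Y',s')=(Y+Y',\,s+s'+2JY\cdot Y'),
\]
and Lebesgue measure is bi-invariant. The field $\partial_s$ commutes with all the $P_j$ and $\tP_j$, and
\[
[P_i,P_j]=-4J_{ij}\partial_s,\qquad [P_i,\tP_j]=0 .
\]
Hence $[P_i,\lap]=-8\sum_jJ_{ij}P_j\partial_s$, and for a function $f$ and a field $v$,
\begin{align}
\dv(J\gr f)&=-4d\,\partial_sf,\label{id1}\\
\dv\lap v&=\lap\dv v+8\dv(J\partial_sv).\label{id2}
\end{align}
For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ we write $|\alpha|=k$ and $P^\alpha=P_{\alpha_1}\cdots P_{\alpha_k}$, and we define $\tP^\alpha$ likewise.

\subsection{Sobolev spaces}

Functions may be complex-valued, and $\|\cdot\|_q$ is the norm of $L^q$. Let $\cH$ be $L^2$ or $\tH$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. For $k\in\N$ we define the spaces of distributions
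\[
\cH^k:=\{f:\ P^\alpha f\in\cH\text{ for }|\alpha|\le k\},\qquad \cH^{-k}:=\sum_{|\alpha|\le k}P^\alpha\cH ,
\]
with their natural Hilbert norms. When $\cH=L^2$ we write $H^k$. The following facts are classical; see \cite{Folland} and \cite[Chapter 4]{FR}.

\begin{prop}\label{classical}
\begin{enumerate}
\item For $f\in\cS$, $k\in\N$, $1<q<Q$ and $1/q^*=1/q-1/Q$,
\[
\|f\|_{q^*}\le C\|\gr f\|_q,\qquad \|(-\lap)^{k/2}f\|_2\simeq\sum_{|\alpha|=k}\|P^\alpha f\|_2 .
\]
The same holds with $\tP_j$ and $\tlap$ in place of $P_j$ and $\lap$.
\item For $k\in\N$, $H^k$ is the domain of $(-\lap)^{k/2}$ in $L^2$, $\cD$ is dense in $H^k$, and $H^{-k}$ is the dual of $H^k$. For $k\in\mathbb{Z}$, $1-\lap$ is an isomorphism from $H^{k+2}$ onto $H^k$.
\item For every compact set $K$, the restriction $H^1\to L^2(K)$ is compact.
\item For $t>0$ there is $h_t\in\cS$ such that $e^{t\lap}f(x)=\int h_t(g)f(xg)\,dg$.
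\end{enumerate}
\end{prop}

The self-adjoint operator $(-\tlap)^{d/2}$ is injective on $L^2$ and has $\cS$ as a core. It therefore extends from $\cS$ to a unitary map $U:\tH\to L^2$. The next lemma says that left-invariant linear equations do not distinguish between these two spaces.

\begin{lem}\label{transfer}
For $\cH=\tH$ and each $k\in\mathbb{Z}$, the map $U$ induces an isomorphism $\cH^k\to H^k$. These isomorphisms are compatible with each other and commute with the $P_j$ and with $\partial_s$.
\end{lem}

\begin{proof}
Right translations commute with $\tlap$, hence with $U$. So $U$ commutes with the averages
\[
R(\rho)f(x):=\int\rho(g)f(xg)\,dg,\qquad\rho\in\cS .
\]
If $D$ is a left-invariant differential operator with transpose $D^t$, then $R(\rho)Df=R(D^t\rho)f$. Also, a distribution vanishes if and only if $R(\rho)$ annihilates it for every $\rho\in\cD$. For finitely many such operators $D_i$ and functions $f_i\in\tH$, it follows that
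\[
\sum D_if_i=0\iff\sum R(D_i^t\rho)f_i=0\ \text{ for all }\rho\in\cD\iff\sum D_iUf_i=0 .
\]
Thus $U(\sum D_if_i):=\sum D_iUf_i$ is well defined and bijective, and it commutes with left-invariant operators. It maps $\cH^k$ onto $H^k$ by the definition of these spaces.
\end{proof}

\begin{coro}\label{facts}
Let $\cH$ be $L^2$ or $\tH$.
\begin{enumerate}
\item For $k\in\mathbb{Z}$, $1-\lap:\cH^{k+2}\to\cH^k$ is an isomorphism, and $\lap$ and $\partial_s$ are injective on $\cH^k$.
\item For every matrix field $G\in\cH$ there is a unique $\cR G\in\cH$ with $\lap\cR G=\dv\dv G$. The operator $\cR$ is bounded and commutes with $\partial_s$.
\item $\cH^{-1}$ is dual to $\cH^1$, with $\langle P_jf,g\rangle=-\langle f,P_jg\rangle$ for $f\in\cH$, $g\in\cH^1$. The space $\cS$ is dense in $\cH^1$.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{transfer}, all the claims except density need only be checked in $L^2$. Applying a power of $(1-\lap)^{-1}$ reduces injectivity to the case $f\in H^2$. There $\lap f=0$ gives $\gr f=0$, hence $\partial_sf=0$, and a function of $L^2$ that is independent of $s$ vanishes.

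The linear form $\lap f\mapsto\int G:\gr\gr f$, for $f\in\cD$, is bounded by $C\|G\|_2\|\lap f\|_2$. Representing it by a function of $L^2$ gives $\cR G$. Uniqueness and commutation with $\partial_s$ follow from the injectivity of $\lap$.

Finally, $R(h_t)$ preserves $\cS$ and commutes with $U$. So it is bounded from $\cH$ to $\cH^1$, and tends strongly to the identity on $\cH^1$ as $t\to0$. Since $\cS$ is dense in $\cH$, it is dense in $\cH^1$.
\end{proof}

\subsection{Product estimates}

Here $\cH=\tH$. Let $\cZ=\{\tlap^{d/2}\}$ if $d$ is even, and $\cZ=\{\tP_j\tlap^{(d-1)/2}:1\le j\le2d\}$ if $d$ is odd. Each $Z\in\cZ$ is a linear combination of words $\tP^\alpha$ of length $d$, and
\begin{equation}\label{scalar}
\langle f,g\rangle=\sum_{Z\in\cZ}\int Zf\,\overline{Zg}.
\end{equation}
We have, for $f\in\cH$ and $f\in\cH^1$ respectively,
\begin{equation}\label{sob}
\|\tP^\alpha f\|_{Q/(|\alpha|+1)}\le C\|f\|\quad(0\le|\alpha|\le d),\qquad
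\|\tP^\alpha f\|_{Q/|\alpha|}\le C\|\gr f\|\quad(1\le|\alpha|\le d).
\end{equation}
For $|\alpha|=d$ the first exponent is $2$, and the first bound follows by descending induction from the right-invariant Sobolev inequality. The second follows from the left-invariant Sobolev inequality and the first bound for $\gr f$, since $\gr\tP^\alpha=\tP^\alpha\gr$.

\begin{lem}\label{product}
If $f,g\in\cH^1$, then $fg\in\cH$ and, for $Z\in\cZ$,
\begin{align}
\|Z(fg)-fZg\|_2&\le C\|\gr f\|\,\|g\|,\label{comm}\\
\|fg\|&\le C\big(\|\gr f\|\,\|g\|+\|f\|\,\|\gr g\|\big).\label{tame}
\end{align}
If $f\in\cH^1$, $\partial_sf\in\cH$ and $g\in\cH$, then $fg\in\cH$ and
\begin{equation}\label{mult}
\|fg\|\le C\big(\|f\|+\|\gr f\|+\|\partial_sf\|\big)\|g\| .
\end{equation}
\end{lem}

\begin{proof}
Let $f,g\in\cS$. By the Leibniz rule, $Z(fg)-fZg$ is a linear combination of products $\tP^\alpha f\,\tP^\beta g$ with $|\alpha|\ge1$ and $|\alpha|+|\beta|=d$. Since $\frac{|\alpha|}{Q}+\frac{|\beta|+1}{Q}=\frac12$, H\"older's inequality and \eqref{sob} give \eqref{comm}. Adding the bound
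\[
\|fZg\|_2\le\|f\|_Q\|Zg\|_{Q/d}\le C\|f\|\,\|\gr g\|
\]
gives \eqref{tame}. Both estimates extend to $\cH^1$ by density.

On the Euclidean unit ball, $|\gr f|+|\partial_sf|$ controls the Euclidean gradient of $f$. As $Q>2d+1$, Morrey's inequality bounds $f$ on this ball. By left translation,
\[
\|f\|_\infty\le C\big(\|f\|_Q+\|\gr f\|_Q+\|\partial_sf\|_Q\big).
\]
Together with \eqref{sob}, \eqref{comm} and $\|fZg\|_2\le\|f\|_\infty\|Zg\|_2$, this proves \eqref{mult} for $g\in\cH^1$, and then for $g\in\cH$ by density.
\end{proof}

\section{Main ideas}\label{sec:ideas}

\paragraph{The critical problem is a fixed point problem.}
By Lemma \ref{transfer}, the Stokes problem in $\tH$ is the Stokes problem in $L^2$. By \eqref{tame}, $u\otimes u$ is an admissible forcing term for it. So the contraction method of Fujita and Kato \cite{FK} applies in the energy space, with no truncation of the system.

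\paragraph{Two parameters give the smoothing in $t$ and $s$.}
The field $u(\mu t,Y,s+\zeta t)$ solves \eqref{NS} with the additional terms $(\mu-1)(\lap u-u\cdot\gr u)+\zeta\partial_su$. By \eqref{id1}, the linear part of these terms is the divergence of a matrix of norm at most $(|\mu-1|+|\zeta|/4d)\,|\gr u|$. The Stokes solution operator has norm at most $1$. So the contraction persists for complex parameters with $|\mu-1|+|\zeta|/4d<1$, and Cauchy's inequalities give the radius $\sigma t$ for any $\sigma<4d$. Inserting parameters in this way is a known device, due to Masuda \cite{Masuda} and Angenent \cite{Angenent}; see also \cite{EPS,PS}. The point here is that it reaches the full range of $\sigma$ with no further estimate.

\paragraph{The rest is stationary.}
Once all derivatives in $t$ and $s$ are controlled, the last term of \eqref{id2} is of lower order, and \eqref{mult} makes the nonlinearity subcritical. The equations for $\lap p$ and $\lap u$ then give one more horizontal derivative at each step.

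\paragraph{Ideas taken from earlier work.}
From \cite{TS} we take the use of right-invariant derivatives, the use of identity \eqref{id2} to trade vertical for horizontal regularity, and the cancellation of the transport term in the stability estimate. The second-order operator in Lemma \ref{liouville} is modelled on Rumin's complex \cite{Rumin}. The construction of weak solutions is Hopf's \cite{Hopf}.

\section{Stokes system}\label{sec:stokes}

In this section $\cH$ is $L^2$ or $\tH$. Let $E_T$ be the space of divergence-free $u\in\mathcal{C}([0,T];\cH)$ with $\gr u\in L^2(0,T;\cH)$. Let $E$ be the Banach space of fields that lie in every $E_T$ and have finite norm
\[
\|u\|_E:=\sup_{t\ge0}\Big(\|u(t)\|^2+\int_0^t\|\gr u\|^2\Big)^{1/2}.
\]

\subsection{Recovering the pressure}

\begin{lem}\label{liouville}
Let $v\in\cH^{-1}$ be a field with $\dv v=0$ which, as a distribution, annihilates $\cV$. Then $v=0$. In particular, $\cV$ is dense in $L^2_\sigma:=\{v\in L^2:\dv v=0\}$.
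\end{lem}

\begin{proof}
By \eqref{id1}, the field $4d\,\partial_s\varphi+J\gr\dv\varphi$ belongs to $\cV$ for every test field $\varphi$. Testing $v$ against it gives
\[
4d\,\partial_sv+\gr\dv(Jv)=0 .
\]
Taking the divergence, we get $\lap\dv(Jv)=0$. By Corollary \ref{facts}, $\dv(Jv)=0$. Hence $\partial_sv=0$, and so $v=0$.
\end{proof}

\begin{lem}\label{pressure}
Let $u\in E_T$ and $F\in L^2(0,T;\cH)$ satisfy
\begin{equation}\label{stokesweak}
\int(u(t)-u(0))\cdot\varphi=-\int_0^t\!\!\int(\gr u+F):\gr\varphi\qquad(t\in[0,T],\ \varphi\in\cV).
\end{equation}
Then, with $p:=\cR(\gr u+F)\in L^2(0,T;\cH)$,
\begin{gather}
\partial_tu-\lap u+\gr p=\dv F,\label{stokes}\\
\frac{d}{dt}\|u\|^2+2\|\gr u\|^2=-2\operatorname{Re}\langle F,\gr u\rangle .\label{enid}
\end{gather}
\end{lem}

\begin{proof}
The field $u(t)-u(0)-\int_0^t\big(\dv(\gr u+F)-\gr p\big)$ lies in $\cH^{-1}$. It is divergence-free by the definition of $\cR$, and it annihilates $\cV$ by \eqref{stokesweak}. By Lemma \ref{liouville} it vanishes, which is \eqref{stokes}.

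Now $u\in L^2(0,T;\cH^1)$ and $\partial_tu\in L^2(0,T;\cH^{-1})$. So $\|u\|^2$ is absolutely continuous, with derivative $2\operatorname{Re}\langle\partial_tu,u\rangle$ \cite[Chapter III, Lemma 1.2]{Temam}. Since $\langle\gr p,u\rangle=-\langle p,\dv u\rangle=0$, we obtain \eqref{enid}.
\end{proof}

Conversely, \eqref{stokes} with any pressure implies \eqref{stokesweak}.

\subsection{Solution of the linear problem}

\begin{prop}\label{linear}
Let $u_0\in\cH$ be divergence-free and let $F\in L^2(\R_+;\cH)$. There is a unique $u=S(u_0,F)\in E$ satisfying \eqref{stokesweak} with $u(0)=u_0$, and
\begin{equation}\label{norm1}
\|S(u_0,F)\|_E^2\le\|u_0\|^2+\|F\|_{L^2(\R_+;\cH)}^2 .
\end{equation}
\end{prop}

\begin{proof}
The right-hand side of \eqref{enid} is at most $\|F\|^2+\|\gr u\|^2$. This gives \eqref{norm1} and uniqueness, so it remains to find a solution in $E_T$ for each $T$.

Suppose first that $\cH=L^2$, and let $V$ be the closure of $\cV$ in $H^1$. It is dense in $L^2_\sigma$ by Lemma \ref{liouville}. Lions' theorem \cite[Chapter 3]{LM} states that, for a bounded form $a$ on $V$ such that $a+\langle\cdot,\cdot\rangle$ is coercive and for $f\in L^2(0,T;V')$, the problem
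\[
\tfrac{d}{dt}\langle u,v\rangle+a(u,v)=f(v)\quad(v\in V),\qquad u(0)=u_0,
\]
has a solution in $\mathcal{C}([0,T];L^2_\sigma)\cap L^2(0,T;V)$. We take $a(u,v)=\langle\gr u,\gr v\rangle$ and $f(v)=-\langle F,\gr v\rangle$.

If $\cH=\tH$, we solve the problem in $L^2$ with data $(Uu_0,UF)$ and apply $U^{-1}$ to \eqref{stokes}, as Lemma \ref{transfer} allows.
\end{proof}

\section{Existence of global weak solutions: proof of Theorem \ref{thA}}\label{sec:A}

In this section scalars are real and $(\cdot,\cdot)$ is the scalar product of $L^2$. The space $\cV$ is separable for the norm $\|\varphi\|_{H^1}+\|\gr\varphi\|_\infty$. Choose an $L^2$-orthonormal sequence $(\varphi_k)$ in $\cV$ whose span is dense for this norm. By Lemma \ref{liouville}, it is a Hilbert basis of $L^2_\sigma$.

Let $u_n(t)\in\operatorname{span}(\varphi_1,\dots,\varphi_n)$ solve the ordinary differential system
\[
\tfrac{d}{dt}(u_n,\varphi_k)=(u_n\otimes u_n-\gr u_n,\gr\varphi_k),\qquad(u_n(0),\varphi_k)=(u_0,\varphi_k)\qquad(k\le n).
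\]
Since $(u_n\otimes u_n,\gr u_n)=0$, the field $u_n$ satisfies \eqref{energy} and is therefore global. Moreover, for $n\ge k$,
\[
\big|\tfrac{d}{dt}(u_n,\varphi_k)\big|\le\|u_0\|_2^2\|\gr\varphi_k\|_\infty+\|u_0\|_2\|\lap\varphi_k\|_2 .
\]
By Ascoli's theorem and a diagonal extraction, there is $u\in\mathcal{C}_w(\R_+;L^2_\sigma)$ such that, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. Then $u(0)=u_0$ and $\gr u_n\rightharpoonup\gr u$ in $L^2(\R_+;L^2)$. Inequality \eqref{energy} follows by lower semicontinuity.

Let $K$ be compact, and let $\pi_N$ be finite-rank orthogonal projections of $L^2(K)$ increasing to the identity. By Proposition \ref{classical}, Item 3, we have $\|(1-\pi_N)v\|_{L^2(K)}\le\epsilon_N\|v\|_{H^1}$ with $\epsilon_N\to0$. For fixed $N$ and $T$, dominated convergence gives $\pi_N(u_n-u)\to0$ in $L^2((0,T)\times K)$. Since $u_n-u$ is bounded in $L^2(0,T;H^1)$, we conclude that $u_n\to u$ in $L^2((0,T)\times K)$. We can thus pass to the limit and obtain \eqref{weak} for each $\varphi_k$, and then for all $\varphi\in\cV$ by density.\qed

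\section{Well-posedness in $\tH$: proof of Theorem \ref{thB}}\label{sec:B}

From now on $\cH=\tH$. By \eqref{tame}, $u\otimes v\in L^2(0,T;\cH)$ whenever $u,v\in E_T$, and there is a constant $C_0$ such that
\begin{equation}\label{bilinear}
\|u\otimes v\|_{L^2(\R_+;\cH)}\le C_0\|u\|_E\|v\|_E .
\end{equation}
In particular, $u\in E$ solves \eqref{NS} if and only if $u=S(u_0,-u\otimes u)$.

\subsection{Existence of global solutions}

We include at once the two parameters that will be used in Section \ref{sec:C}.

\begin{prop}\label{fixed}
Let $0<\kappa<1$, and set
\[
r:=\frac{1-\kappa}{8C_0},\qquad\Omega:=\Big\{(\mu,\zeta)\in\C^2:\ |\mu-1|+\frac{|\zeta|}{4d}<\kappa\Big\}.
\]
Let $u_0\in\cH$ be real and divergence-free, with $\|u_0\|\le(1-\kappa)r/2$. There is a holomorphic map $(\mu,\zeta)\mapsto u_{\mu,\zeta}$ from $\Omega$ to $E$, bounded by $r$, such that $u=u_{\mu,\zeta}$ solves
\begin{equation}\label{param}
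\partial_tu+\gr p=\mu\big(\lap u-\dv(u\otimes u)\big)+\zeta\partial_su,\qquad u(0)=u_0,
\end{equation}
for some $p\in L^2(\R_+;\cH)$. The field $u_{\mu,\zeta}$ is real when $\mu$ and $\zeta$ are real.
\end{prop}

\begin{proof}
Let $J\gr u$ be the matrix with rows $J\gr u_i$; it has the same norm as $\gr u$. By \eqref{id1}, every fixed point of
\[
\Phi(u):=S\Big(u_0,\ (\mu-1)\gr u-\frac{\zeta}{4d}J\gr u-\mu\,u\otimes u\Big)
\]
solves \eqref{param}. Let $u,v$ lie in the closed ball of radius $r$ of $E$. Since $|\mu|\le2$, estimates \eqref{norm1} and \eqref{bilinear} give
\[
\|\Phi(u)-\Phi(v)\|_E\le(\kappa+4C_0r)\|u-v\|_E=\frac{1+\kappa}{2}\|u-v\|_E,\qquad\|\Phi(0)\|_E\le\frac{1-\kappa}{2}\,r .
\]
So $\Phi$ is a contraction of this ball, uniformly on $\Omega$. The iterates $\Phi^n(0)$ are $E$-valued polynomials in $(\mu,\zeta)$, and they are real for real parameters. They converge uniformly on $\Omega$ to the fixed point, which is therefore holomorphic.
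\end{proof}

With $\kappa=1/2$, the field $u_{1,0}$ is the solution claimed in Theorem \ref{thB}, Item 1.

\subsection{Stability and uniqueness}

Let $u,v\in E_T$ be two real solutions and let $w=u-v$. Then $w$ satisfies \eqref{stokesweak} with $F=-(u\otimes w+w\otimes v)$. By \eqref{enid} and \eqref{scalar},
\[
\frac{d}{dt}\|w\|^2+2\|\gr w\|^2=2\sum_{Z\in\cZ}\int Z(u\otimes w+w\otimes v):\gr Zw .
\]
Fix $Z$ and set $W=Zw$. For almost every $t$, this is a divergence-free field of $H^1$. By \eqref{comm},
\[
\|Z(u\otimes w+w\otimes v)-u\otimes W-W\otimes v\|_2\le C\big(\|\gr u\|+\|\gr v\|\big)\|w\| .
\]
Since $\dv v=\dv W=0$, integration by parts and \eqref{sob} give
\[
\Big|\int(u\otimes W+W\otimes v):\gr W\Big|=\Big|\int(W\cdot\gr u)\cdot W\Big|\le\|\gr u\|_Q\|W\|_2\|W\|_{Q/d}\le C\|\gr u\|\,\|w\|\,\|\gr w\| .
\]
The integration by parts is justified by approximating $W$ by test fields in $H^1\subset L^2\cap L^{Q/d}$, since $u$, $v$ and their horizontal gradients lie in $L^Q$. By Young's inequality,
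\[
\frac{d}{dt}\|w\|^2+\|\gr w\|^2\le C\big(\|\gr u\|^2+\|\gr v\|^2\big)\|w\|^2 .
\]
Gronwall's lemma, applied to $\|w(t)\|^2+\int_0^t\|\gr w\|^2$, gives \eqref{stab}. Uniqueness follows, and Theorem \ref{thB} is proved.\qed

\section{Smoothing effects: proof of Theorem \ref{thC}}\label{sec:C}

We apply Proposition \ref{fixed} with $\kappa=\sigma/4d$ and $\varepsilon_\sigma=\min\{\varepsilon,(1-\kappa)r/2\}$. By uniqueness, the solution of Theorem \ref{thB} is $u=u_{1,0}$.

\subsection{Vertical and time regularity}

Let $(\mu,\zeta)\in\Omega$ be real, so that $\mu>0$. Vertical translations form a strongly continuous unitary group on $\cH$ and commute with the $P_j$. Hence $u_{\mu,\zeta}(t/\mu,Y,s-\zeta t/\mu)$ belongs to $E$, and by \eqref{param} it solves \eqref{NS} with datum $u_0$. By uniqueness,
\[
u_{\mu,\zeta}(t,Y,s)=u(\mu t,Y,s+\zeta t).
\]
Differentiating at $(1,0)$, in the sense of distributions on $(0,\infty)\times\Hg^d$, we obtain
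\begin{equation}\label{derivatives}
t^{m+n}\partial_t^m\partial_s^nu=\partial_\mu^m\partial_\zeta^nu_{\mu,\zeta}\big|_{(1,0)}\in E\qquad\text{for all }m,n\in\N .
\end{equation}
The map $\zeta\mapsto u_{1,\zeta}$ is holomorphic and bounded by $r$ on the disc $|\zeta|<\sigma$. Cauchy's inequalities therefore give
\[
\|\partial_s^nu(t)\|\le r\,n!\,(\sigma t)^{-n}\qquad(t>0,\ n\in\N).
\]
The operator $D_s$ is the self-adjoint generator of the vertical translations on $\cH$. By the spectral theorem, for $R<\sigma t$,
\[
\|e^{R|D_s|}u(t)\|\le\sum_{n\ge0}\frac{R^n}{n!}\|\partial_s^nu(t)\|\le\frac{r}{1-R/(\sigma t)} .
\]
Thus $\rad_s(u(t))\ge\sigma t$.

\subsection{Horizontal regularity}

For $k\in\mathbb{Z}$, let $X^k$ be the space of all $f$ such that $\partial_s^nf\in\mathcal{C}^\infty((0,\infty);\cH^k)$ for every $n\in\N$. The operators $\partial_t$ and $\partial_s$ preserve $X^k$, and each $P_j$ maps $X^k$ to $X^{k-1}$. By Corollary \ref{facts},
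\begin{equation}\label{elliptic}
f\in X^0,\quad(1-\lap)f\in X^k\quad\Longrightarrow\quad f\in X^{k+2}.
\end{equation}
Estimate \eqref{mult} gives $X^1\cdot X^0\subset X^0$. By the Leibniz rule and induction,
\begin{equation}\label{algebra}
X^k\cdot X^{k-1}\subset X^{k-1}\qquad(k\ge1).
\end{equation}

We show by induction that $u\in X^k$ and $p\in X^{k-1}$ for all $k\ge1$. By \eqref{derivatives}, every $\partial_t^m\partial_s^nu$ lies in $L^2_{\rm loc}((0,\infty);\cH^1)$, so $u\in X^1$. Then $p=\cR(\gr u-u\otimes u)\in X^0$ by \eqref{algebra} and Corollary \ref{facts}. This is the case $k=1$.

Assume the claim for some $k\ge1$. Then $u\cdot\gr u\in X^{k-1}$ by \eqref{algebra}. Taking the divergence of \eqref{NS} and using \eqref{id2}, we find
\[
(1-\lap)p=p+\dv\big(u\cdot\gr u-8J\partial_su\big)\in X^{k-2}.
\]
So $p\in X^k$ by \eqref{elliptic}. Equation \eqref{NS} itself now gives
\[
(1-\lap)u=u-\partial_tu-u\cdot\gr u-\gr p\in X^{k-1},
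\]
so $u\in X^{k+1}$. This completes the induction.

In particular, $\partial_s^n(-\lap)^mu(t)\in\tH$ for all $t>0$ and $m,n\in\N$. Every Euclidean space derivative is a combination of the $P^\alpha$ with polynomial coefficients, and $\cH\subset L^Q$. Hence all space-time derivatives of $u$ and $p$ lie in $L^Q_{\rm loc}((0,\infty)\times\R^{2d+1})$. So $u$ and $p$ are smooth, and \eqref{NS} holds pointwise for $t>0$. Theorem \ref{thC} is proved.\qed

\begin{rem}
The proof shows more: $u$ and $p$ are smooth functions of $t>0$ with values in every $\cH^k$. The threshold $\varepsilon_\sigma$, whose size the main theorems of \cite{TS} leave unspecified, is here of order $(1-\sigma/4d)^2$. The auxiliary Theorem 7.1.2 of \cite{TS} has a threshold of order $1-\sigma/4d$, which we have not tried to match.
\end{rem}

\end{document}
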